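\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\title[]{Optimal Cancellation of Laser Noise at Twice the Heterodyne Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laser noise at twice the heterodyne frequency enters the output of a conventional phase meter and survives in phase differences. This article finds the least noise that any phase meter can have in its presence, for any number of photodiodes and general phase and amplitude noise spectra. The limit is exact at leading order in the noise, is bracketed by explicit bounds at all orders, and is attained using the odd harmonics of the heterodyne. In a differential measurement the laser phase noise can be removed without quadrature optics, at a cost of at most 3\,dB of readout noise. On a single photodiode, with a phase noise spectrum falling as $f^{-\gamma}$, the least noise grows as the power $1/(\gamma+2)$ of the laser noise instead of linearly.
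\end{abstract}

\section{Introduction}

In their study of the LISA Phase Measurement System, Summers and Hoyland \cite{SH} found that laser phase noise at twice the heterodyne frequency does not cancel between two photodiodes. Their remedy was to generate a quadrature signal, either optically or electrically. They suspected that the electrical method would leave some of this noise, and left the choice open. The coupling has since been calculated in detail for phase noise \cite{Hech,Yam} and for intensity noise \cite{Wis}. It is controlled by keeping the phase offset small \cite{Hech} or by placing requirements on the laser \cite{Wis,Yam}, and the most recent of these analyses describes it as unavoidable.

This article shows that much of this noise is caused by the processing, and determines how much is inherent in the signal. A phase meter is constructed that improves on the coupling in \cite{SH,Hech,Yam,Wis} by a factor that can be arbitrarily large, and it is proved that no other phase meter does better at leading order. All results are analytic.

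\section{Heterodyne Noise}

The idea can be seen in the example of \cite{SH}, a single tone of phase noise:
\begin{equation}
\fl \cos(\omega t+\phi+\epsilon\sin2\omega t)\simeq\cos(\omega t+\phi)-\frac\epsilon2\cos(\omega t-\phi)+\frac\epsilon2\cos(3\omega t+\phi).
\end{equation}
The phasor $F_0$ at $\omega$ has $\arg F_0\simeq\phi+\frac12\epsilon\sin2\phi$, which is the known error. The phasor $F_1$ at $3\omega$ is normally discarded, but it satisfies $\im(F_1\rme^{-3\rmi\phi})\simeq-\frac12\epsilon\sin2\phi$. Adding this quantity removes the error. It also admits readout noise from $3\omega$ and laser noise from $4\omega$, and the latter can in turn be corrected from $5\omega$. The problem is to find the best compromise, and to decide whether a different method could beat it.

Consider $M$ photodiodes that see the same pair of lasers:
\begin{equation}
\label{model}
V_j(t)=A_j\rme^{a(t)-v_a}\cos(\psi_j+p(t))+n_j(t),\qquad\psi_j=\omega t+\phi_j .
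\end{equation}
The amplitude noise $a$ and phase noise $p$ are stationary Gaussian processes of zero mean. Their covariances $R_a,R_p$ are continuous and absolutely integrable, with two-sided spectra $S_a,S_p$ and variances $v_a,v_p$. Write $v=v_a+v_p$. The readout noise $n_j$ is white and Gaussian with two-sided density $\sigma_j^2>0$. All these noises are independent.

The parameters $\theta=(A_j,\phi_j)$ are unknown. They lie in the interior of a known box, in which $A_j$ is bounded away from zero and $\phi_j$ ranges over less than a cycle. The signals are recorded for a time $T$ equal to a whole number of heterodyne periods, and the quantity to be measured is
\begin{equation}
\Theta=\sum_jc_j\left(\phi_j+\frac1T\int_0^Tp\,\rmd t\right),\qquad C=\sum_jc_j,
\end{equation}
with given real $c_j$, not all zero. A single photodiode with $c_1=1$ supplies the averaged phase needed by Time Delay Interferometry. Two photodiodes with $c=(-1,1)$ form the gedankenexperiment of \cite{SH}.

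A \emph{phase meter} is any rule, linear or not, that forms an estimate $\hat\Theta$ from the records. It may use $\omega$ and the noise statistics. Its noise is $N=\lim_{T\to\infty}T\,\Ex(\hat\Theta-\Theta)^2$, which has the units of a spectral density.

The answer depends on the readout floors $S_j=2\sigma_j^2/A_j^2$ and on
\begin{equation}
\eqalign{
N_0=\sum_jc_j^2S_j,\qquad \bar S=\Big(\sum_jS_j^{-1}\Big)^{-1},\qquad\lambda_j=\bar S/S_j,\\
P=\sum_jc_j\rme^{2\rmi\phi_j},\qquad\mu=\sum_j\lambda_j\rme^{2\rmi\phi_j},\qquad m=|\mu|\le1,\\
r_k=S_p(2k\omega)/\bar S,\qquad q_k=S_a(2k\omega)/\bar S .}
\end{equation}
These enter through the continued fraction
\begin{equation}
\label{rec}
\fl Z_k=\frac{1+X_{k+1}}{1+(1-m^2)X_{k+1}},\qquad
X_k=\frac{2r_kq_k+(r_k+q_k)Z_k}{r_k+q_k+2Z_k}
=\frac{r_k+q_k}2-\frac{(r_k-q_k)^2}{2(r_k+q_k+2Z_k)} .
\end{equation}
Let $X^{(K)}(m;r,q)$ be the value of $X_1$ obtained by starting from $X_{K+1}=(r_{K+1}+q_{K+1})/2$.

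Each step of \eref{rec} is nondecreasing in $X_{k+1}$, with slope at most one, and $r_k,q_k\to0$. Hence $X^{(K)}$ decreases to a limit $X(m;r,q)$, while the values started from $X_{K+1}=0$ increase to the same limit. The two differ by at most $(r_{K+1}+q_{K+1})/2$. It follows that $X$ is continuous in $m$ and under uniform changes of $r$ and $q$.

The main result is that, at leading order, the least noise of any phase meter is
\begin{equation}
\label{main}
N_*=N_0+|P|^2\,\bar S\,X(m;r,q).
\end{equation}
More precisely, two statements hold at every noise level:
\begin{itemize}
\item For each $K\ge0$ there is a phase meter, using the harmonics $\omega,3\omega,\ldots,(2K+1)\omega$, whose noise at every $\theta$ is
\begin{equation}
\label{upper}
\fl N_+^{(K)}=\rme^v\left[N_0+|P|^2\bar S\,X^{(K)}(m;\tilde r,\tilde q)\right]+C^2\int_{-\infty}^\infty(R_\beta-R_p)\,\rmd\tau .
\end{equation}
Here $R_\alpha=\rme^{R_a}\cosh R_p-1$ and $R_\beta=\rme^{R_a}\sinh R_p$ have spectra $S_\alpha$ and $S_\beta$, and $\tilde r_k=\rme^{-v}S_\beta(2k\omega)/\bar S$, $\tilde q_k=\rme^{-v}S_\alpha(2k\omega)/\bar S$.
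\item For every phase meter, and every neighbourhood $\mathcal U$ of a parameter point,
\begin{equation}
\label{lower}
\fl \liminf_{T\to\infty}\ \sup_{\theta\in\mathcal U}T\,\Ex(\hat\Theta-\Theta)^2\ \ge\ N_-=N_0+|P|^2\bar S\,\frac{\kappa^2X'}{1+(1-\kappa^2)X'} .
\end{equation}
Here $\kappa=\rme^{-2v_p}$ and $X'=X(\kappa m;r,q)$, and $N_-$ is evaluated at that point.
\end{itemize}
Now multiply $a$, $p$ and all the $n_j$ by $\epsilon$ and let $\epsilon\to0$. The ratios $r_k,q_k$ stay fixed, $\tilde r\to r$ and $\tilde q\to q$ uniformly, and $\kappa\to1$. The last term of \eref{upper} is ${\cal O}(\epsilon^4)$, whereas $N_*$ is proportional to $\epsilon^2$. Therefore both $N_-$ and $\lim_KN_+^{(K)}$ equal $N_*(1+o(1))$. This limit is what ``leading order'' means throughout. The next two sections prove \eref{upper} and \eref{lower}.

\section{Harmonic Processing}
\label{sec:harm}

The phase meter forms the Fourier coefficients
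\[
F_{jk}=\frac2T\int_0^TV_j\,\rme^{-\rmi(2k+1)\omega t}\,\rmd t
\]
and corrects the conventional phase with the higher ones:
\begin{equation}
\label{meter}
\hat\Theta=\sum_jc_j\arg F_{j0}+\sum_j\sum_{k=1}^K\frac{\im(d_{jk}^*F_{jk})}{|F_{j0}|}.
\end{equation}
The weights $d_{jk}$ are smooth functions of $\theta$. They are evaluated at the estimates $\hat\phi_j=\arg F_{j0}$ and $\hat A_j=\rme^{v/2}|F_{j0}|$, which are clipped to the box wherever they appear.

To find the noise, define real processes $\alpha,\beta$ by
\[
\rme^{a-v_a+\rmi p}=\rme^{-v/2}(1+\alpha+\rmi\beta).
\]
Gaussian averaging shows that they have zero mean and covariances $R_\alpha$ and $R_\beta$, and that the cross covariance of $\beta$ with $p$ is $R_p$. The symmetry $p\to-p$ makes $\alpha$ uncorrelated with both $\beta$ and $p$. Without approximation,
\begin{equation}
V_j=\rme^{-v/2}A_j\left[(1+\alpha)\cos\psi_j-\beta\sin\psi_j\right]+n_j .
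\end{equation}
Thus $\Ex F_{j0}=\rme^{-v/2}A_j\rme^{\rmi\phi_j}$, and the other coefficients have zero mean.

Let $\xi$ be the vector of fluctuations $F_{jk}-\Ex F_{jk}$. A smooth real functional $f$ of a Gaussian process obeys $\Ex(f-\Ex f)^4\le9\,\Ex\|Df\|^4$, where $Df$ is its gradient in the Cameron--Martin space \cite{NPR}. For the signal part of $F_{jk}$, $\|Df\|^2$ is at most a constant times $T^{-2}\int_0^T\rme^{2a}\rmd t$, because $R_a$ and $R_p$ are integrable. The readout part is Gaussian with variance ${\cal O}(T^{-1})$. Hence $\Ex|\xi|^4={\cal O}(T^{-2})$. The estimate \eref{meter} differs from its linearisation in $\xi$ by ${\cal O}(|\xi|^2)$, so only the linearisation contributes to $N$.

Put $d_{j0}=c_j\rme^{\rmi\phi_j}$, and define
\begin{equation}
\fl D_j(t)=-2\sum_{k=0}^K\im\big(d_{jk}\rme^{\rmi(2k+1)\omega t}\big),\qquad
P_k=\sum_jd_{jk}\rme^{\rmi\phi_j},\qquad Q_k=\sum_jd_{jk}\rme^{-\rmi\phi_j}.
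\end{equation}
Then $P_0=P$ and $Q_0=C$, and we set $Q_{K+1}=0$. The linearised error is
\begin{equation}
\label{err}
\frac1T\int_0^T\Big(G\beta-Cp+H\alpha+\rme^{v/2}\sum_jD_jn_j/A_j\Big)\rmd t,
\end{equation}
where
\begin{equation}
\label{GH}
\eqalign{
G=-\sum_jD_j\sin\psi_j=C+\sum_{k=1}^{K+1}\re\big[(Q_k-P_{k-1})\rme^{2\rmi k\omega t}\big],\\
H=\sum_jD_j\cos\psi_j=-\sum_{k=1}^{K+1}\im\big[(Q_k+P_{k-1})\rme^{2\rmi k\omega t}\big].}
\end{equation}
Different harmonics become uncorrelated as $T\to\infty$, and $\beta-p$ has covariance $R_\beta-R_p$. For any choice of weights, therefore,
\begin{equation}
\label{W}
\fl\eqalign{
N=\rme^v(N_0+\bar SW)+C^2\int(R_\beta-R_p)\,\rmd\tau,\\
W=\sum_{k=1}^K\sum_j\frac{|d_{jk}|^2}{\lambda_j}+\frac12\sum_{k=1}^{K+1}\Big(\tilde r_k|Q_k-P_{k-1}|^2+\tilde q_k|Q_k+P_{k-1}|^2\Big).}
\end{equation}

Only neighbouring harmonics are coupled, so $W$ can be minimised from the top down. In the rest of this derivation \eref{rec} is used with $\tilde r,\tilde q$. Suppose that the terms with index above $k$ have minimum $X_{k+1}|P_k|^2$, as is true for $k=K$. Write
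\[
d_{jk}=\lambda_j(Q_k\rme^{\rmi\phi_j}+g_j),\qquad\sum_j\lambda_jg_j\rme^{-\rmi\phi_j}=0 .
\]
Then
\[
\fl\sum_j\frac{|d_{jk}|^2}{\lambda_j}=|Q_k|^2+\sum_j\lambda_j|g_j|^2,\qquad
P_k=\mu Q_k+\sum_j\lambda_jg_j(\rme^{\rmi\phi_j}-\mu\rme^{-\rmi\phi_j}).
\]
By the Cauchy--Schwarz inequality the best $g_j$ has the form $-s(\rme^{-\rmi\phi_j}-\mu^*\rme^{\rmi\phi_j})$. Since $\sum_j\lambda_j|\rme^{\rmi\phi_j}-\mu\rme^{-\rmi\phi_j}|^2=1-m^2$, the cost is
\[
|Q_k|^2+(1-m^2)|s|^2+X_{k+1}|\mu Q_k-(1-m^2)s|^2 .
\]
Its minimum over $s$ is $Z_k|Q_k|^2$. Adding the $\tilde r_k$ and $\tilde q_k$ terms and minimising over $Q_k$ gives $X_k|P_{k-1}|^2$, which completes the induction. So $\min W=X^{(K)}(m;\tilde r,\tilde q)|P|^2$, and this proves \eref{upper}. The minimising weights are smooth in $\theta$, and are generated from $P_0=P$ by
\begin{equation}
\label{weights}
\eqalign{
Q_k=\frac{\tilde r_k-\tilde q_k}{\tilde r_k+\tilde q_k+2Z_k}P_{k-1},\qquad P_k=\frac{\mu Q_k}{1+(1-m^2)X_{k+1}},\\
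d_{jk}=\lambda_j\left[Q_k\rme^{\rmi\phi_j}-X_{k+1}P_k(\rme^{-\rmi\phi_j}-\mu^*\rme^{\rmi\phi_j})\right].}
\end{equation}

The conventional phase meter is the case $K=0$. At leading order its noise is
\begin{equation}
\label{dft}
N_{\rm conv}=N_0+\frac12|P|^2\left[S_p(2\omega)+S_a(2\omega)\right],
\end{equation}
which reproduces the couplings at $2\omega$ in \cite{Hech,Yam,Wis}. The last form of \eref{rec} shows that a single extra harmonic already gives a strict improvement, unless $P=0$ or $S_p(2\omega)=S_a(2\omega)$.

Demodulation with harmonics is an established way of handling non-stationary shot noise \cite{Nieb,BCM}. The general principle of subtracting correlated, frequency shifted noise is that of cyclic Wiener filtering \cite{Gard}, and spectral corrections for vibration are used in phase shifting interferometry \cite{Deck}. The contribution here is the explicit optimum for laser noise, together with the converse that follows.

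\section{Noise Limit}

It remains to exclude a better phase meter of some other kind. The method is to change $\Theta$ while also changing the laser noise so as to hide most of the effect on the records. No processing can reliably detect such a change.

Let $\theta$ be random, with a smooth density $\varpi$ of finite Fisher information, supported in a small ball about the chosen point. Consider a displacement in the direction
\begin{equation}
\fl \log A_j:\ \re\eta_j,\qquad\phi_j:\ \im\eta_j,\qquad a:\ u_a,\qquad p:\ u_p .
\end{equation}
The $\eta_j$ are complex constants, and $u_a(t)=\int_0^TR_a(t-t')z_a(t')\,\rmd t'$, and likewise for $u_p$. The functions $z_a,z_p$ are fixed real trigonometric polynomials with frequencies $2\omega,\ldots,2K\omega$. With $\zeta=u_a+\rmi u_p$, the noiseless signal has derivative
\[
U_j=A_j\rme^{a-v_a}\,\re\big[\rme^{\rmi(\psi_j+p)}(\eta_j+\zeta)\big].
\]
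The logarithmic derivative of the joint density of $\theta$, $a$, $p$ and the records is
\begin{equation}
\Lambda=\partial\log\varpi-\int_0^T(z_aa+z_pp)\,\rmd t+\sum_j\sigma_j^{-2}\int_0^TU_jn_j\,\rmd t .
\end{equation}
Integration by parts gives $\Ex[(\hat\Theta-\Theta)\Lambda]=\partial\Theta$, and so
\begin{equation}
\label{vt}
\fl\Ex(\hat\Theta-\Theta)^2\ge\frac{(\partial\Theta)^2}{\Ex\Lambda^2},\qquad
\partial\Theta=\sum_jc_j\,\im\eta_j+\frac CT\int_0^Tu_p\,\rmd t .
\end{equation}
This is the van Trees inequality \cite{GL}. The integration by parts is finite dimensional: condition on the parts of $a$ and $p$ that are independent of $\int z_aa$ and $\int z_pp$, since the displacement leaves those parts fixed.

The covariances are integrable, so $\zeta$ differs from a trigonometric polynomial
\[
\sum_{k=1}^K\big(y_k\rme^{2\rmi k\omega t}+x_k^*\rme^{-2\rmi k\omega t}\big)
\]
by an edge term whose mean square over $[0,T]$ tends to zero. In particular the last term of $\partial\Theta$ vanishes in the limit. The harmonics of $u_a$ and $u_p$ have amplitudes $|x_k+y_k|$ and $|x_k-y_k|$. The $x_k,y_k$ can be chosen freely, except that $x_k+y_k=0$ if $q_k=0$ and $x_k-y_k=0$ if $r_k=0$. In those cases the corresponding term below is omitted.

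The terms of $\Lambda$ are uncorrelated, and the first has variance independent of $T$. Averaging over $a$ and $p$ gives exactly
\[
\sigma_j^{-2}\,\Ex U_j^2=S_j^{-1}\Big[|\eta_j+\zeta|^2+\kappa\,\re\big(\rme^{2\rmi\psi_j}(\eta_j+\zeta)^2\big)\Big].
\]
Let $T\to\infty$ and then shrink the ball. Then $\Ex\Lambda^2/T\to I/\bar S$, where
\begin{equation}
\fl\eqalign{
I=\sum_j\lambda_j|\eta_j|^2+2\kappa\,\re(Bx_1^*)\\
\qquad+\sum_{k=1}^K\left[|x_k|^2+|y_k|^2+2\kappa\,\re(\mu y_kx_{k+1}^*)+\frac{|x_k+y_k|^2}{2q_k}+\frac{|x_k-y_k|^2}{2r_k}\right],}
\end{equation}
with $B=\sum_j\lambda_j\eta_j\rme^{2\rmi\phi_j}$ and $x_{K+1}=0$.

This form can also be minimised from the top down. Let $X_k,Z_k$ now follow \eref{rec} with $\kappa m$ in place of $m$ and $X_{K+1}=0$, and put $Y_k=X_k/(1+X_k)$. We claim that $2\,\re(bx_k^*)$ plus the brackets of index $k$ and above has minimum $-Y_k|b|^2$.

Assume the claim at $k+1$, where $b=\kappa\mu y_k$. For $k=K$ there is nothing to assume, as $Y_{K+1}=0$. The coefficient of $|y_k|^2$ changes from $1$ to $1-\kappa^2m^2Y_{k+1}=1/Z_k$. Next,
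\[
\fl\min_y\left[\frac{|y|^2}{Z_k}+\frac{|x+y|^2}{2q_k}+\frac{|x-y|^2}{2r_k}\right]
=\frac{r_k+q_k+2Z_k}{2r_kq_k+(r_k+q_k)Z_k}\,|x|^2=\frac{|x|^2}{X_k}.
\]
Minimising $2\,\re(bx^*)+(1+1/X_k)|x|^2$ over $x$ gives the claim at $k$. If $r_k=q_k=0$, then $x_k=y_k=0$ and $Y_k=0$, so the claim holds in that case too.

Thus $I$ can be made equal to $\sum_j\lambda_j|\eta_j|^2-\kappa^2Y_1|B|^2$. Finally take
\begin{equation}
\fl\eta_j=\rmi\left(\frac{c_j}{\lambda_j}+hP\rme^{-2\rmi\phi_j}\right),\qquad
h=\frac{\kappa^2Y_1}{1-\kappa^2Y_1}=\frac{\kappa^2X_1}{1+(1-\kappa^2)X_1}.
\end{equation}
Then $B=\rmi(1+h)P$, and both $I$ and $\sum_jc_j\,\im\eta_j$ equal $N_0/\bar S+h|P|^2$. The bound \eref{vt}, multiplied by $T$, tends to $N_0+h|P|^2\bar S$. An average over $\theta$ cannot exceed the supremum, so letting $K\to\infty$ proves \eref{lower}.

\section{Differential Measurements}

Consider a measurement with $C=0$, such as a phase difference on one optical bench or a wavefront sensing signal from a quadrant photodiode. Suppose that only phase noise is present, so that $q_k=0$. If $m=1$ then all the $\rme^{2\rmi\phi_j}$ are equal, $P=0$, and there is no excess noise. So assume $m<1$.

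Equation \eref{rec} gives $X_k\le Z_k$, and $X_k/Z_k\to1$ as $r_k\to\infty$. The increasing map $X\mapsto(1+X)/(1+(1-m^2)X)$ has the single positive fixed point $(1-m^2)^{-1/2}$, and its iterates from zero increase to that point. Hence $X\le(1-m^2)^{-1/2}$ for every spectrum, and this value is approached when all the $r_k$ become large.

Because $C=0$, we can write $P=\sum_jc_j(\rme^{2\rmi\phi_j}-\mu)$. The Cauchy--Schwarz inequality then gives $|P|^2\bar S\le N_0(1-m^2)$. Consequently
\begin{equation}
\label{3db}
N_*\le N_0\left(1+\sqrt{1-m^2}\right)\le2N_0,
\end{equation}
however far the laser noise lies above the readout noise.

For two photodiodes with $c=(-1,1)$ and $\Delta=\phi_2-\phi_1$, we have $|P|^2=4\sin^2\Delta$ and $1-m^2=4\lambda_1\lambda_2\sin^2\Delta$. The conventional and optimal noises are
\begin{equation}
\label{pair}
\eqalign{
N_{\rm conv}=S_1+S_2+2S_p(2\omega)\sin^2\Delta,\\
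N_*\le S_1+S_2+2\sqrt{S_1S_2}\,|\sin\Delta| .}
\end{equation}
The second line is an equality in the limit of dominant laser noise. For equal photodiodes the exact price of removing that noise is therefore a factor $1+|\sin\Delta|$.

Most of the benefit is available from the third harmonic alone, with weights that need no knowledge of the noise:
\begin{equation}
\label{simple}
\fl\hat\Delta=\hat\phi_2-\hat\phi_1+\frac{\im\big(F_{11}\rme^{-\rmi(\hat\phi_1+2\hat\phi_2)}\big)}{|F_{10}|}
-\frac{\im\big(F_{21}\rme^{-\rmi(2\hat\phi_1+\hat\phi_2)}\big)}{|F_{20}|}.
\end{equation}
These weights give $Q_1=P$ and $P_1=0$, so that $G$ in \eref{GH} vanishes identically. The consequences are:
\begin{itemize}
\item At first order the laser phase noise cancels for every waveform $p(t)$ and every $\Delta$. This removes the error found in \cite{SH}.
\item To all orders, \eref{W} gives the noise as $2\rme^v(S_1+S_2)+8S_\alpha(2\omega)\sin^2\Delta$. With $a=0$, $S_\alpha$ is the spectrum of $\cosh R_p-1$, which is quadratic in the laser noise power.
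\item Reversing the signs of the two corrections makes $H$ vanish instead. This removes the intensity noise at $2\omega$, which balanced detection cannot suppress \cite{Wis}. Since \eref{rec} is symmetric in $r$ and $q$, the bounds \eref{3db} and \eref{pair} also hold for pure amplitude noise.
\end{itemize}

Ellipse fitting also rejects a common phase noise from two signals, and is standard in atom interferometry \cite{Fost}. The results above give the least noise cost of such rejection for a heterodyne. They also give a method that needs only Fourier coefficients and remains regular at $\Delta=0$, where the ellipse collapses.

\section{Single Photodiode Measurements}

An inter-spacecraft heterodyne has no partner with the same laser noise and frequency, so the case $M=1$, $c_1=1$ is needed separately. Here $m=|P|=1$ and $N_*=S_1(1+X)$. For pure phase noise \eref{rec} becomes
\begin{equation}
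\label{cf}
\frac1{X_k}=\frac2{r_k}+\frac1{1+X_{k+1}} .
\end{equation}
The weights \eref{weights} have the form $d_{1k}=b_k\rme^{\rmi(2k+1)\phi_1}$ with $b_k$ real and $b_0=1$. The minimisation of section \ref{sec:harm} then reads
\begin{equation}
\label{ladder}
1+X=\inf_b\left[\sum_{k\ge0}b_k^2+\frac12\sum_{k\ge1}r_k(b_{k-1}-b_k)^2\right],
\end{equation}
where the infimum may be taken over square summable sequences.

Take a power law $r_k=\rho k^{-\gamma}$ with $\gamma>1$, so that $\rho=S_p(2\omega)/S_1$. The conventional noise is $S_1(1+\rho/2)$. The least noise instead satisfies
\begin{equation}
\label{power}
\fl\frac{N_*}{S_1}\sim E\left(\frac\rho2\right)^{\nu}\quad(\rho\to\infty),\qquad\nu=\frac1{\gamma+2},\qquad E=\nu^{1-2\nu}\frac{\Gamma(\nu)}{\Gamma(1-\nu)} .
\end{equation}

To prove this, let $J(y)$ be the decaying solution of $J''=y^\gamma J$ with $J'(0)=-1$. It is a multiple of $\sqrt y\,K_\nu(2\nu y^{1/(2\nu)})$, and the small argument expansion of the Bessel function gives $J(0)=E$. Integration by parts gives
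\[
\int_0^\infty(J'^2+y^\gamma J^2)\,\rmd y=E .
\]
Put $L=(\rho/2)^\nu$. With the trial sequence $b_k=-J'(k/L)$, the sums in \eref{ladder} are $L$ times Riemann approximations to this integral. Hence $1+X\le LE(1+o(1))$.

For the converse put $e_k=LJ(k/L)$, and use
\[
\fl\frac{r_k}2(b_{k-1}-b_k)^2\ge2e_k(b_{k-1}-b_k)-\frac{2e_k^2}{r_k},\qquad
b_k^2+2b_k(e_{k+1}-e_k)\ge-(e_{k+1}-e_k)^2 .
\]
After summation by parts, every sequence $b$ has cost at least
\[
1+2e_1-\sum_{k\ge1}\left[(e_{k+1}-e_k)^2+\frac{2e_k^2}{r_k}\right]=2LE-LE+o(L),
\]
which establishes \eref{power}.

White frequency noise has $\gamma=2$, giving $N_*/S_1\sim1.24\,\rho^{1/4}$. The laser model of \cite{SH} has $\gamma=4$ above its knee, giving $1.33\,\rho^{1/6}$. In the latter case, with $\rho=10^4$, the conventional noise is $5001\,S_1$, whereas \eref{cf} gives $6.2\,S_1$. This is a factor of about 28 in amplitude spectral density.

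\section{Quadrature Generation}

When both kinds of laser noise are present, they cannot in general both be removed. In \eref{rec}, $X_1$ is a weighted mean of $2r_1q_1/(r_1+q_1)$ and the larger quantity $(r_1+q_1)/2$. Hence
\begin{equation}
\label{floor}
N_*\ge N_0+|P|^2\,\frac{2S_p(2\omega)S_a(2\omega)}{S_p(2\omega)+S_a(2\omega)} .
\end{equation}
If $m<1$ then $Z_1\le1/(1-m^2)$, so this bound is approached as the readout noise becomes negligible.

This quantifies the noise side of the choice left open in \cite{SH}:
\begin{itemize}
\item Optical generation corresponds to $\phi_2=\phi_1+\pi/2$ and $c=(\frac12,\frac12)$. Then $P=0$, and there is no excess noise at leading order.
\item Electrical generation operates on the record of one photodiode, so it is subject to \eref{lower} with $M=1$. It must retain some excess noise whenever $S_p(2\omega)>0$, as was suspected, but the excess can be as small as \eref{cf} allows.
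\item When one kind of laser noise dominates at $2\omega$, most of it can be removed by processing. When the two are equal the conventional phase meter is already optimal, and further improvement requires a change to the optics or to the laser.
\end{itemize}

\section{Conclusions}

The least noise of a heterodyne phase meter has been found at leading order, equation \eref{main}, with explicit upper and lower bounds at all orders. It is attained by adding odd harmonics to a Fourier transform phase meter. If either kind of laser noise acts alone, it costs at most 3\,dB in a differential measurement. On a single photodiode its cost grows only as a small power of the noise.

The method needs a receiver that is linear and calibrated at the harmonics used, which favours low heterodyne frequencies. The large gains also need a small variance $v$, since otherwise the higher order terms in \eref{upper} take over, and at finite $v$ the two bounds need not meet. The analysis treats block measurements of a single heterodyne in stationary noise. Closed loop tracking and the LISA clock sidebands have not been included.

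\end{document}
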